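\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Aone}{$(\mathcal{A}^{\Psi}_{1})$}
\newcommand{\Atwo}{$(\mathcal{A}^{\Psi}_{2})$}

\begin{document}

\title{\textsc{Fluctuations for mean-field age-dependent Hawkes processes with locally integrable interaction}}
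\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a functional central limit theorem for the empirical measure of the ages of $n$ age-dependent Hawkes processes in mean-field interaction, for every locally integrable interaction function $h$ and every initial law. The intensity function is Lipschitz and $\mathcal{C}^1$ in the input; it may be unbounded, and merely measurable in the age. The empirical measure is centred at its expectation, and the convergence holds in Kolmogorov norm, locally uniformly in time. For intensity functions with a Lipschitz derivative in the input, we find the sharp condition on $h$ under which the expectation can be replaced by the mean-field limit. For $h(t)=t^{-\beta}$ it reads $\beta<2/3$. We also give a Wasserstein rate for the marginals, which has the optimal order $n^{-1/2}$ when $h$ is locally square integrable.
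\end{abstract}

\noindent\textit{Keywords}: Hawkes process, central limit theorem, interacting particle systems, singular kernel, refractory period.

\smallskip
\noindent\textit{Mathematical Subject Classification}: 60G55, 60F17, 60F05, 60K35.

\section{Introduction}

Hawkes processes \cite{Haw} and their nonlinear versions \cite{BM} describe events whose rate depends on earlier events. When the events are spikes of neurons, the rate should also depend on the \emph{age} of the neuron, that is, the time since its last spike. In a mean-field network one is thus led to point processes $N^1,\dots,N^n$, with ages $S^1,\dots,S^n$ and intensities
\begin{equation}\label{eq:model}
\lambda^i_t=\Psi(S^i_{t-},\gamma^n_t),\qquad \gamma^n_t=\int_{(0,t)}h(t-z)\,A^n(dz),\qquad A^n=\frac1n\sum_{j=1}^nN^j .
\end{equation}
Delattre, Fournier and Hoffmann \cite{DFH} proved propagation of chaos without age dependence, for locally square integrable $h$. The age-dependent case is due to Chevallier \cite{Che1}; see also \cite{RDL}. In particular, the empirical measure $\mu^n_t=n^{-1}\sum_i\delta_{S^i_t}$ tends to a deterministic law $u_t$.

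Chevallier \cite[Theorem 5.12]{Che2} then proved a central limit theorem (CLT) for $\eta^n_t=\sqrt n(\mu^n_t-u_t)$ in a weighted Sobolev space of order $-2$. It requires a H\"older continuous $h$, a bounded $\Psi$ with four bounded derivatives in the age and two in the input, and a bounded, compactly supported initial density. Without age dependence, CLTs allowing unbounded $\Psi$ were obtained by Gao and Zhu \cite{GZ}, Heesen and Stannat \cite{HS}, and Gao, Gao and Zhu \cite{GGZ}. The kernel is $\mathcal{C}^1$ in \cite{HS}. In \cite{GGZ} it is non-negative and differentiable and satisfies a smallness condition, while $\Psi'$ is only uniformly continuous. Related models are treated in \cite{CO,Loc}. These theorems cover neither an absolute refractory period, $\Psi(s,y)=\Phi(y)\one_{s\ge\delta}$, nor a singular kernel such as $h(t)=t^{-\beta}$.

Here $h$ is only locally integrable, which is what is needed to write the limit equation. The initial law is arbitrary, and $\Psi$ is measurable in the age and Lipschitz in the input. Set
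\begin{equation}\label{eq:omega}
\omega_n(T):=\frac1n+\int_0^T|h(t)|\min\Big(1,\frac{|h(t)|}{n}\Big)dt ,
\end{equation}
a sequence which tends to $0$. The results are the following.
\begin{itemize}
\item If $\Psi$ is $\mathcal{C}^1$ in the input, then $\sqrt n(\mu^n_t-\E\mu^n_t)([s,\infty))$ converges to a Gaussian process for the uniform norm in $(t,s)\in[0,T]\times\R_+$ (Theorem \ref{thm:clt}). Tightness needs no differentiability (Theorem \ref{thm:tight}), but without it the limit need not be Gaussian (Remark \ref{rem:kink}).
\item If $\partial_y\Psi$ is Lipschitz in the input $y$, then $\E\mu^n_t-u_t$ is $O(\omega_n(T))$ in total variation. A matching lower bound holds for strictly convex rates without age dependence (Theorems \ref{thm:rate} and \ref{thm:lower}). As a result, the sharp condition for the CLT centred at $u$ is
\begin{equation}\label{eq:threshold}
\lim_{x\to\infty}x^{3/2}\,\big|\{t\le T:\ |h(t)|>x\}\big|=0\quad\text{for all }T>0
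\end{equation}
(Corollary \ref{cor:centring}). It holds for $h\in L^{3/2}_{\rm loc}$, and for $h(t)=t^{-\beta}$ exactly when $\beta<2/3$.
\item Under the same assumption on $\partial_y\Psi$, every non-degenerate marginal $\ip{\eta^n_t}{\varphi}$, with $\varphi$ bounded and measurable, is within Wasserstein distance $O(\sqrt n\,\omega_n(T))$ of its Gaussian counterpart (Theorem \ref{thm:rate}). For $h\in L^2_{\rm loc}$ this is the optimal order $n^{-1/2}$.
\end{itemize}
The convergence proved in \cite{Che2} is recovered in a stronger topology (Remark \ref{rem:recover}).

The proofs in \cite{Che2,HS} linearize the dynamics and show that the remainder is $o(n^{-1/2})$. This is false for a general integrable kernel. A spike shifts the input by $h/n$, and the nonlinear effects of these shifts add up to a term of size $\omega_n$. Our main observation is that the \emph{variance} of the remainder is nevertheless $o(1/n)$. To see it, we compare the network with a copy of itself having one more spike, rather than with independent limit particles.

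Several tools come from elsewhere. The coupling by thinning is that of \cite{BM}, and we use the martingale representation of Last and Penrose \cite{LP}. Sensitivity to a single particle was used to study mean-field fluctuations by Duerinckx \cite{Due}, and an $n^{-1/2}$ Wasserstein rate for interacting diffusions is proved in \cite{BS}. Section \ref{sec:stein} adapts the Malliavin--Stein method for Hawkes processes of \cite{Tor,HHKR,KPR,CMR}. The exact mean and the limit are also distinguished as centrings in \cite{GWZ}, for linear space-time Hawkes processes in a hydrodynamic scaling.

Section \ref{sec:def} sets up the model and Section \ref{sec:est} contains the basic estimates. Tightness is proved in Section \ref{sec:tight} and the CLT in Section \ref{sec:limit}. Section \ref{sec:bias} deals with the centring and the rate. Routine proofs are gathered in the appendices.

\paragraph{General notations}
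\begin{itemize}
\item A horizon $T>0$ is fixed and $\omega_n:=\omega_n(T)$. Time integrals without bounds run over $(0,T]$, $\|\cdot\|_1$ is the norm of $L^1(0,T)$, and $*$ is convolution on $\R_+$.
\item $|I|$ is the Lebesgue measure of $I$, and $\|X\|_{L^p}:=\E[|X|^p]^{1/p}$.
\item $\ip{\nu}{\varphi}:=\int\varphi\,d\nu$ and, as in \cite{Che2}, $R\varphi:=\varphi(0)-\varphi$.
\item $\ell^\infty(E)$ is the space of bounded functions on $E$ with the uniform norm. Weak convergence and asymptotic tightness in it are meant as in \cite{VW}.
\item Estimates are asserted for $n\ge n_0$. The integer $n_0$ and the positive constants $c,C$ may depend on $T$, on the model and on the moment exponents in use, but not on $n$. The superscript $n$ is often dropped.
\end{itemize}

\section{Definitions and mean-field limit}\label{sec:def}

\subsection{Parameters and standing assumptions}

The parameters are a probability measure $u_0$ on $\R_+$ and Borel functions $h:\R_+\to\R$ and $\Psi:\R_+\times\R\to\R_+$. The following two assumptions hold \emph{throughout the paper}.

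\medskip
\noindent\begin{tabular}{p{1.5cm}|p{12.3cm}}
$(\mathcal{A}^h)$: & $h$ is locally integrable.\\[2mm]
$(\mathcal{A}^\Psi_{\rm Lip})$: & For some $L\ge1$, $\Psi(s,0)\le L$ and $|\Psi(s,y)-\Psi(s,y')|\le L|y-y'|$ for all $s,y,y'$.
\end{tabular}
\medskip

Let $U^i$ be uniform variables on $(-1,0)$, called \emph{labels}, and let $\Pi^i$ be Poisson measures with unit intensity on $\R_+^2$, all independent. They generate the filtration $(\mathcal F_t)$, the labels being $\mathcal F_0$-measurable. Put $S^i_0:=q(U^i)$, where $q(x):=\sup\{s\ge0: u_0([s,\infty))\ge1+x\}$. Then $S^i_0$ has law $u_0$, since
\begin{equation}\label{eq:quantile}
S^i_0\ge s\iff U^i\le u_0([s,\infty))-1 .
\end{equation}

\begin{defn}
The age-dependent Hawkes process is the solution of
\[
N^i_t=\int_0^t\!\int_0^\infty\one_{x\le\lambda^i_z}\,\Pi^i(dz,dx),\qquad 1\le i\le n,
\]
where $\lambda^i$ is given by \eqref{eq:model}, and $S^i$ starts from $S^i_0$, grows at unit speed and is reset to $0$ at each jump (\emph{spike}) of $N^i$.
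\end{defn}

The solution is built spike by spike, and the proof of Lemma \ref{lem:apriori} shows that it does not explode. We write $\lambda_t:=n^{-1}\sum_i\lambda^i_t$ and $M(dt):=A(dt)-\lambda_tdt$. For a bounded Borel function $G:(t,s)\mapsto G_t(s)$, we set
\[
W^n(G):=n^{-1/2}\sum_{i=1}^n\int G_t(S^i_{t-})\,\big(N^i(dt)-\lambda^i_t\,dt\big).
\]

\subsection{The limit process}

The limit is that of \cite{Che1}. As our assumptions are weaker, the next two statements are proved in Appendix \ref{app:limit}.

\begin{prop}\label{prop:limit}
There is a unique locally bounded function $\og$ such that $\og=h*\ol$, where $\ol(t)$ is the mean intensity of a process with initial age law $u_0$ and intensity $\Psi(\overline S_{t-},\og(t))$. The function $\og$ is continuous.
\end{prop}

Let $u_t$ be the law of $\overline S_t$, and let $P_{z,t}$ be the transition operators of the Markov process $\overline S$. Put $\psi_t:=\Psi(\cdot,\og(t))$, which is bounded uniformly in $t\le T$, and
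\[
\overline A(t):=\int_0^t\ol(z)dz,\qquad\Delta_t:=\gamma^n_t-\og(t),\qquad\Lambda_t:=\lambda_t-\ol(t).
\]
The following pathwise identity replaces the generator, and requires no regularity in the age.

\begin{lem}\label{lem:duhamel}
For every bounded Borel $\varphi$, every initial age and every finite spike train $N$ with age $S$,
\begin{equation}\label{eq:duhamel}
\varphi(S_t)=P_{0,t}\varphi(S_0)+\int_{(0,t]}RP_{z,t}\varphi(S_{z-})\,\big(N(dz)-\psi_z(S_{z-})dz\big).
\end{equation}
\end{lem}

\subsection{Fluctuation processes and further assumptions}

We study
\[
\eta^n_t:=\sqrt n(\mu^n_t-u_t),\qquad\alpha^n_t:=\sqrt n(A^n_t-\overline A(t)).
\]
Identifying $\eta^n$ with $(t,s)\mapsto\eta^n_t([s,\infty))$, we view $(\eta^n,\alpha^n)$ as an element of
\[
\mathbb B:=\ell^\infty([0,T]\times\R_+)\times\ell^\infty([0,T]).
\]
The next assumptions are used only where stated.

\medskip
\noindent\begin{tabular}{p{1.5cm}|p{12.3cm}}
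\Aone: & There is a Borel function $\dot\psi_t(s)\in[-L,L]$ such that, for $u_t(ds)dt$-almost every $(t,s)$,
\[
m_\varepsilon(t,s):=\sup\Big|\frac{\Psi(s,y)-\Psi(s,y')}{y-y'}-\dot\psi_t(s)\Big|\xrightarrow[\varepsilon\to0]{}0,
\]
the supremum being over $y\ne y'$ in $(\og(t)-\varepsilon,\og(t)+\varepsilon)$.\\[2mm]
\Atwo: & $\partial_y\Psi(s,y)$ exists and is Lipschitz in $y$, uniformly in $s$.
\end{tabular}

\begin{rem}
Assumption \Aone{} holds, with $\dot\psi_t=\partial_y\Psi(\cdot,\og(t))$, whenever each $\Psi(s,\cdot)$ is $\mathcal C^1$. It also holds for $\Psi(s,y)=(y-y_0)_+\one_{s\ge\delta}$, provided that $\og(t)\ne y_0$ for almost every $t$.
\end{rem}

\section{Estimates for the particle system}\label{sec:est}

\subsection{A priori bounds}

A \emph{history} $H$ at time $z\in[0,T)$ consists of the labels and of finitely many spikes in $(0,z]$ for each particle. We write $\E_H$ for the expectation when the system is continued from $H$ by means of the $\Pi^i$. Under $\E_H$, $A_z$ is a given number. Constants never depend on $H$ or $z$. The process
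\[
a_t:=L+L\int_{(0,t)}|h(t-r)|A(dr)
\]
satisfies $a_t\ge1$, $a_t\ge\sup_s\Psi(s,\gamma_t)$ and $\int a_tdt\le C(1+A_T)$.

Let $k:=\sum_{j\ge1}(L|h|)^{*j}$, which is integrable on $(0,T)$ by Lemma \ref{lem:volterra}. For bounded Borel $w\ge0$, put $Kw(r):=\int_r^Tk(t-r)w(t)dt$. The operator $K$ is bounded on $L^1$ and on $L^\infty$, and
\begin{equation}\label{eq:K}
Kw(r)=L\int_r^T|h(t-r)|\,(w+Kw)(t)\,dt .
\end{equation}
We also fix $\kappa\ge4$ such that $L\int|h(t)|e^{-\kappa t}dt\le1/4$.

\begin{lem}\label{lem:apriori}
Let $p\ge1$ and let $w\ge0$ be a bounded Borel function. Then
\begin{enumerate}[(i)]
\item $\E_H[e^{pA_T}]\le Ce^{CA_z}$, $\E[e^{pA_T}]\le C$ and $\|N^i_T\|_{L^p}\le C$;
\item $\E[a_t]\le C$ for all $t\le T$;
\item $\|\int w\,dM\|_{L^p}\le Cn^{-1/2}\|w\|_\infty$;
\item $\|\int w(t)a_tdt\|_{L^p}+\|\int w\,dA\|_{L^p}\le C(\|w\|_1+n^{-1/2}\|w\|_\infty)$.
\end{enumerate}
\end{lem}

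The proof is in Appendix \ref{app:apriori}.

\subsection{Distance to the limit}

When $h\notin L^2$, the variable $\Delta_t$ has in general no second moment. We measure it with
\[
\rho(x):=\sqrt{1+x^2}-1,
\]
which is comparable to $x^2\wedge|x|$. Its properties are listed in Lemma \ref{lem:rho}.

\begin{prop}\label{prop:lln}
We have $\E\rho(\Delta_t)\le C\omega_n$ for almost every $t\le T$, and $\E\int|\Delta_t|dt\le C\sqrt{\omega_n}$. For all $t\le T$ and all Borel $\varphi$ with $|\varphi|\le1$,
\[
\E\big[\ip{\mu_t-u_t}{\varphi}^2\big]\le C\omega_n .
\]
If $h\in L^2(0,T)$, then moreover $\E\int(\Delta_t^2+\Lambda_t^2)dt\le C/n$.
\end{prop}

\begin{proof}
Averaging \eqref{eq:duhamel} over the particles gives, for bounded $\varphi$,
\begin{equation}\label{eq:test}
|\ip{\mu_t-u_t}{\varphi}|\le|Y_t(\varphi)|+2L\|\varphi\|_\infty\int_0^t|\Delta_z|dz,
\end{equation}
where $Y_t(\varphi):=\ip{\mu_0-u_0}{P_{0,t}\varphi}+n^{-1/2}W^n(\one_{[0,t]}RP_{\cdot,t}\varphi)$ satisfies $\E[Y_t(\varphi)^2]\le C\|\varphi\|^2_\infty/n$.

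For $x\le t$, let $V^t_x:=\int_0^xh(t-r)M(dr)$ and $y_r:=h(t-r)/n$. By It\^o's formula,
\begin{equation}\label{eq:ito}
\E\rho(V^t_x)=n\,\E\int_0^x\big[\rho(V^t_r+y_r)-\rho(V^t_r)-\rho'(V^t_r)y_r\big]\lambda_r\,dr .
\end{equation}
The martingale term has mean zero because $\rho$ is Lipschitz and $\E\lambda_r\le C$. The bracket is at most $2(y_r^2\wedge|y_r|)$, so that $\E\rho(V^t_x)\le C\omega_n$.

For almost every $t$, we have $\Delta_t=V^t_t+h*\Lambda(t)$ and $|\Lambda_t|\le L|\Delta_t|+|\ip{\mu_t-u_t}{\psi_t}|$. With \eqref{eq:test}, this gives
\[
|\Delta|\le Z+(L|h|+C)*|\Delta|,\qquad Z_t:=|V^t_t|+\int_0^t|h(t-r)|\,|Y_r(\psi_r)|dr .
\]
By Lemma \ref{lem:volterra}, $|\Delta|\le Z+k_1*Z$ for a deterministic integrable $k_1$. Lemma \ref{lem:rho} now yields $\E\rho(Z_t)\le C\omega_n$, and then $\E\rho(\Delta_t)\le C\omega_n$. Jensen's inequality gives the bound on $\E\int|\Delta_t|dt$.

If $|\varphi|\le1$, then $\ip{\mu_t-u_t}{\varphi}^2\le C\rho(\ip{\mu_t-u_t}{\varphi})$, and the displayed bound follows from \eqref{eq:test} and Lemma \ref{lem:rho}. Finally, if $h\in L^2$, then $\E[(V^t_t)^2]\le C/n$, and the same argument applies with $x^2$ in place of $\rho(x)$.
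\end{proof}

\subsection{Response to a single perturbation}

We say that $(H,H')$ is a \emph{perturbation at $(i,z)$} in two cases:
\begin{itemize}
\item $z>0$, $H$ has no spike at time $z$, and $H'$ is $H$ with a spike of particle $i$ added at $z$;
\item $z=0$, and $H'$ differs from $H$ only by the label of particle $i$.
\end{itemize}
Both histories are continued with the same Poisson measures. Primes refer to the second system, and $\E_H$ now denotes the expectation for the pair.

A spike is \emph{discordant} if it occurs in only one of the two systems. For $t\ge z$, let $D_t$ be one plus the number of discordant spikes in $(z,t]$. Let $\mathcal J_t$ consist of $i$ and of the particles with a discordant spike in $(z,t]$; it has at most $D_t\wedge n$ elements. Put
\[
b_t:=\one_{z>0}|h(t-z)|+\int_{(z,t)}|h(t-r)|\,dD_r\quad(t>z),\qquad b_t:=0\quad(t\le z).
\]
Then
\begin{equation}\label{eq:b}
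|\gamma'_t-\gamma_t|\le\frac{b_t}n,\qquad\int b_tdt\le\|h\|_1D_T,\qquad\lambda^j_t\vee\lambda'^j_t\le a_t+\frac{Lb_t}n .
\end{equation}
Changing first the input and then the ages, we see that the intensity of $D$ satisfies
\begin{equation}\label{eq:Drate}
\sum_j|\lambda'^j_t-\lambda^j_t|\le Lb_t+a_tD_{t-}.
\end{equation}

\begin{lem}\label{lem:pert}
For all $p\ge1$, $\E_H[D_T^p]\le Ce^{CA_z}$. For all bounded Borel $w\ge0$,
\begin{equation}\label{eq:local}
L\,\E_H\int w(t)b_tdt\le\one_{z>0}Kw(z)+\E_H\Big[D_T\int Kw(t)a_tdt\Big].
\end{equation}
\end{lem}

\begin{proof}
Let $\xi_t:=\exp(-\kappa\int_z^ta_rdr)$ and $X:=\int_{(z,T]}\xi_t\,dD_t$. Since $a\ge1$, we have for $r\ge z$
\[
\int_r^T\xi_t\,\big(L|h(t-r)|+a_t\big)dt\le\Big(\frac14+\frac1\kappa\Big)\xi_r\le\frac{\xi_r}2 .
\]
Sum this over $r=z$ and over the jump times $r$ of $D$. By \eqref{eq:Drate}, the compensator of $X$ is at most $(1+X)/2$, and Lemma \ref{lem:exp} gives $\E_H[e^{X/8}]\le e$. As $D_T\le1+Xe^{C(1+A_T)}$, the first claim follows from Lemma \ref{lem:apriori}-$(i)$.

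By \eqref{eq:K} and \eqref{eq:Drate},
\begin{align*}
L\,\E_H\int(w+Kw)\,b\,dt&=\one_{z>0}Kw(z)+\E_H\int_{(z,T]}Kw\,dD\\
&\le\one_{z>0}Kw(z)+\E_H\int Kw\,(Lb+aD_T)\,dt .
\end{align*}
All terms are finite, and cancelling $L\,\E_H\int Kw\,b\,dt$ gives \eqref{eq:local}.
\end{proof}

\subsection{Concentration around the mean}

A \emph{functional} is a measurable function $F$ of the labels and of the spikes in $(0,T]$ such that $|F|\le C_n(1+A_T)$ for some $C_n$. Let $H_t$ be the history made of the labels and of the spikes strictly before $t$. Define the predictable process $\nabla_{j,t}F:=\E_{H_t}[F'-F]$, the perturbation being at $(j,t)$.

By \cite[Theorem 1.1]{LP}, a square integrable function of a time-ordered Poisson process equals its mean plus a compensated Poisson integral. The integrand is the conditional expectation, given the strict past, of the change caused by adding one point. Adding $(t,x)$ to $\Pi^j$ creates a spike if $x\le\lambda^j_t$ and has no effect otherwise. Hence, for the system started from any history $H$ at time $z$,
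\begin{equation}\label{eq:rep}
F=\E_HF+\sum_j\int_{(z,T]}\nabla_{j,t}F\,\big(N^j(dt)-\lambda^j_tdt\big).
\end{equation}

The \emph{points} of a particle are its label and its spike times.

\begin{prop}\label{prop:conc}
Let $F$ and $Y\ge0$ be functionals, and let $I\subset[-1,T]$ and $w:[0,T]\to[0,1]$ be Borel. Suppose that, for every perturbation $(H,H')$ at any $(i,z)$,
\[
\sqrt n\,\big|\E_H[F'-F]\big|\le\chi+\one_{z>0}w(z)+\E_H[D_T^2Y],
\]
where $\chi$ is the indicator that particle $i$ has a point in $I$ in $H$ or in $H'$. Then, for $p\ge2$,
\[
\|F-\E F\|_{L^p}\le C\big(|I|+\|w\|_1+n^{-1/2}\big)^{1/4}+C\|Y\|_{L^{2p}} .
\]
\end{prop}

\begin{proof}
Consider the filtration formed by $\mathcal G_i:=\sigma(U^1,\dots,U^i)$, $0\le i\le n$, followed by $(\mathcal F_t)_{t\le T}$. By \eqref{eq:rep}, the martingale closed by $F$ has quadratic variation
\[
[F]=\sum_id_i^2+\sum_i\int(\nabla_{i,t}F)^2N^i(dt),\qquad d_i=-\E\big[\E_H[F'-F]\,\big|\,\mathcal G_i\big],
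\]
where, in $d_i$, the perturbation replaces $U^i$ by an independent copy.

Let $Y_*^2$ be the supremum of the martingale closed by $Y^2$. By Doob's inequality, $\|Y_*\|_{L^{2p}}\le C\|Y\|_{L^{2p}}$. For each $t$, $\E_{H_t}[Y^2]$ is a.s. the left limit at $t$ of this martingale. Both processes are predictable and the $N^i$ have intensities, so they also agree a.s. at all spike times. Moreover, Lemma \ref{lem:pert} gives $\E_H[D_T^2Y]\le Ce^{CA_z}\E_H[Y^2]^{1/2}$.

Let $\chi^i$ be the indicator that particle $i$ has a point in $I$, and $\overline\chi:=n^{-1}\sum_i\chi^i$. We obtain $\sqrt n|d_i|\le\chi^i+|I|+CY_*$ and, at each spike time $t$ of particle $i$,
\[
\sqrt n\,|\nabla_{i,t}F|\le\chi^i+w(t)+Ce^{CA_T}Y_* .
\]
Therefore
\[
[F]\le C\Big(\overline\chi+|I|^2+\overline\chi^{1/2}\Big(\frac1n\sum_i(N^i_T)^2\Big)^{1/2}+\int w\,dA+e^{CA_T}Y_*^2\Big).
\]
Since $\overline\chi\le n^{-1}\sum_i\one_I(U^i)+A(I\cap(0,T])$, Lemma \ref{lem:apriori} gives, for all $p'\ge1$,
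\begin{equation}\label{eq:chi}
\E\overline\chi\le C|I|,\qquad\|\overline\chi\|_{L^{p'}}\le C(|I|+n^{-1/2}).
\end{equation}
The Burkholder--Davis--Gundy (BDG) inequality reads $\|F-\E F\|_{L^p}\le C\|[F]^{1/2}\|_{L^p}$. H\"older's inequality and Lemma \ref{lem:apriori} conclude the proof.
\end{proof}

\section{Tightness}\label{sec:tight}

No differentiability of $\Psi$ is used in this section.

\subsection{Estimates of the increments}

\begin{prop}\label{prop:incr}
Let $I\subset[-1,T]$ be Borel. Let $F$ be either $\sqrt n\,A(I\cap(0,T])$ or $n^{-1/2}\sum_jf(U^j,N^j)$, where $|f|\le1$ and $f$ vanishes when the particle has no point in $I$. Then, for $p\ge2$,
\[
\|F-\E F\|_{L^p}\le C(|I|+n^{-1/2})^{1/4}.
\]
\end{prop}

\begin{proof}
Let $w:=\one_{I\cap[0,T]}$ and fix a perturbation at $(i,z)$. In the second case, $\sqrt n|F'-F|$ is at most twice the number of $j\in\mathcal J_T$ having a point in $I$ in one of the two systems. Such a $j$ is of at least one of the following types.
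\begin{itemize}
\item It is $i$, and the point belongs to $H$ or $H'$. This contributes $\chi$.
\item It enters $\mathcal J$ at a time $t>z$ and has a point in $I$ before $t$. A particle outside $\mathcal J$ has the same past in both systems and enters at rate at most $Lb_t/n$. The total rate is thus at most $Lb_t\overline\chi$.
\item It enters $\mathcal J$ at a time $t>z$ in $I$. The total rate is at most $Lb_tw(t)$.
\item It belongs to $\mathcal J_{t-}$ and spikes in one of the systems at a time $t>z$ in $I$. By \eqref{eq:b}, the total rate is at most $(D_Ta_t+Lb_t)w(t)$.
\end{itemize}
Hence
\[
\sqrt n\,\E_H|F'-F|\le C\Big(\chi+\E_H\Big[\int w\,b\,dt+D_T\Big(\overline\chi+\int w\,a\,dt\Big)\Big]\Big).
\]
In the first case, the same bound follows directly from \eqref{eq:Drate}. By \eqref{eq:local}, the right-hand side is at most
\[
C\big(\chi+\one_{z>0}Kw(z)+\E_H[D_TY]\big),\qquad Y:=\overline\chi+\int(w+Kw)\,a\,dt .
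\]
We have $\|Kw\|_\infty\le C$ and $\|Kw\|_1\le C|I|$. Thus $\|Y\|_{L^{2p}}\le C(|I|+n^{-1/2})$ by \eqref{eq:chi} and Lemma \ref{lem:apriori}-$(iv)$. It remains to apply Proposition \ref{prop:conc} to a constant multiple of $F$.
\end{proof}

\subsection{Tightness in the uniform norm}

\begin{thm}\label{thm:tight}
The sequence $(\eta^n-\E\eta^n,\alpha^n-\E\alpha^n)$ is asymptotically tight in $\mathbb B$.
\end{thm}

\begin{proof}
Let $\tau^j_t$ be the last point of particle $j$ in $[-1,t]$. On the rectangle $[0,T]\times[-1,T]$, set
\[
Q(t,x):=\frac1n\sum_j\one_{\tau^j_t\le x},\qquad Z:=\sqrt n(Q-\E Q).
\]
We have $\mu_t([s,\infty))=Q(t,x)$, with $x=t-s$ if $s\le t$ and, by \eqref{eq:quantile}, with $x=u_0([s-t,\infty))-1$ if $s>t$. It is therefore enough to consider $Z$ in place of $\eta^n-\E\eta^n$.

The difference $\one_{\tau^j_t\le x}-\one_{\tau^j_{t'}\le x'}$ vanishes unless particle $j$ has a point between $t$ and $t'$ or between $x$ and $x'$. Put $d:=|t-t'|+|x-x'|$. By \eqref{eq:chi} and Proposition \ref{prop:incr},
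\begin{equation}\label{eq:incr}
|\E Q(t,x)-\E Q(t',x')|\le Cd,\qquad\|Z(t,x)-Z(t',x')\|_{L^{32}}\le C(d+1/n)^{1/8}.
\end{equation}
Let $J$ satisfy $2^J\le n<2^{J+1}$. For $j\le J$, divide the rectangle into $2^j\times2^j$ equal cells, and let $\Omega_j$ be the largest increment of $Z$ between two corners of one cell. Then $\|\Omega_j\|_{L^{32}}\le C4^{j/32}2^{-j/8}=C2^{-j/16}$.

The function $Q$ is monotone in each variable, so on a cell it lies between its values at two corners. By \eqref{eq:incr}, the oscillation of $Z$ on a cell of level $J$ is thus at most $\Omega_J+Cn^{-1/2}$. Chaining through the levels, the largest oscillation of $Z$ on a cell of level $j$ is at most $C(\Omega_j+\dots+\Omega_J+n^{-1/2})$. Its expectation is at most $C(2^{-j/16}+n^{-1/2})$.

So $Z$ is asymptotically uniformly equicontinuous in probability. Its marginals are tight by \eqref{eq:incr}, since $Z(0,T)=0$. These two properties give asymptotic tightness \cite[Theorem 1.5.7]{VW}. The same argument in one variable applies to the increasing process $A$.
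\end{proof}

\section{Identification of the limit}\label{sec:limit}

Assumption \Aone{} holds in this section, except in Remark \ref{rem:kink}.

\subsection{The adjoint equation}

An \emph{observable} is a variable $O=\ip{\mu_t}{\varphi}+\ell A_t$, with $t\le T$, $\varphi$ Borel, $|\varphi|\le1$ and $\ell\in[-1,1]$. We write $\overline O:=\ip{u_t}{\varphi}+\ell\overline A(t)$. To $O$ we associate the backward system, for $z\le t$,
\begin{equation}\label{eq:adjoint}
\begin{cases}
\displaystyle v_z=P_{z,t}\varphi+\int_z^t\vartheta(r)P_{z,r}\psi_r\,dr,\qquad G_z=Rv_z+\vartheta(z),\\[2mm]
\displaystyle\vartheta(z)=\ell+\int_z^th(r-z)\ip{u_r}{G_r\dot\psi_r}\,dr,
\end{cases}
\end{equation}
and we set $G_z:=0$ for $z>t$. This is an affine fixed point equation for $\vartheta$, whose linear part is dominated by $\int_z^t(L|h(r-z)|+C)|\vartheta(r)|dr$. It is a contraction for the norm $\sup_ze^{\kappa'z}|\vartheta(z)|$ when $\kappa'$ is large. Hence \eqref{eq:adjoint} has a unique bounded solution, and $\vartheta,v,G$ are bounded uniformly over all observables.

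\begin{prop}\label{prop:decomp}
Every observable satisfies
\begin{equation}\label{eq:decomp}
\sqrt n(O-\overline O)=\ip{\eta^n_0}{v_0}+W^n(G)+\sqrt n\,\cR,
\end{equation}
where $\cR:=\int\mathsf r_z(\mu_z,\gamma_z)dz$ and
\[
\mathsf r_z(\nu,y):=\ip{\nu}{G_z(\Psi(\cdot,y)-\psi_z)}-\ip{u_z}{G_z\dot\psi_z}\,(y-\og(z)).
\]
\end{prop}

\begin{proof}
Apply \eqref{eq:duhamel} to $\varphi(S_t)$ and to each $\psi_r(S_r)$, and integrate the latter against $\vartheta(r)dr$. For every finite spike train, this gives
\[
\varphi(S_t)+\int_{(0,t]}\vartheta\,dN=v_0(S_0)+\int G_z(S_{z-})\big(N(dz)-\psi_z(S_{z-})dz\big).
\]
For the limit process, the left-hand side thus has mean $\ip{u_0}{v_0}$. Averaging over the $n$ particles and subtracting this mean, we get
\begin{multline*}
O-\overline O+\int_{(0,t]}(\vartheta-\ell)\,d(A-\overline A)\\
=\ip{\mu_0-u_0}{v_0}+n^{-1/2}W^n(G)+\int\ip{\mu_z}{G_z(\Psi(\cdot,\gamma_z)-\psi_z)}dz .
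\end{multline*}
By \eqref{eq:adjoint} and Fubini's theorem, the integral on the left equals $\int\ip{u_r}{G_r\dot\psi_r}\Delta_rdr$.
\end{proof}

\subsection{The remainder}

\begin{prop}\label{prop:rem}
For every observable, $n\operatorname{Var}(\cR)\to0$. If $h\in L^2(0,T)$, then also $\sqrt n\,\E|\cR|\to0$.
\end{prop}

\begin{proof}
Fix $\varepsilon\in(0,1]$ and $B\ge1$; the constants $C$ do not depend on them. The process
\[
e_t:=\ip{\mu_t}{m_\varepsilon(t,\cdot)}+|\ip{\mu_t-u_t}{G_t\dot\psi_t}|+\one_{|\Delta_t|\ge\varepsilon/2}
\]
is bounded by $C$. By Proposition \ref{prop:lln}, $\int e_tdt$ converges in probability to $\overline m_\varepsilon:=\int\ip{u_t}{m_\varepsilon(t,\cdot)}dt$. By \Aone{} and dominated convergence, $\overline m_\varepsilon\to0$ as $\varepsilon\to0$. For any $y$, the difference $\mathsf r_t(\mu_t,y)-\mathsf r_t(\mu_t,\gamma_t)$ equals
\[
\ip{\mu_t}{G_t[\Psi(\cdot,y)-\Psi(\cdot,\gamma_t)-\dot\psi_t\,(y-\gamma_t)]}+\ip{\mu_t-u_t}{G_t\dot\psi_t}(y-\gamma_t),
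\]
so that
\begin{equation}\label{eq:rlip}
|\mathsf r_t(\mu_t,y)-\mathsf r_t(\mu_t,\gamma_t)|\le C|y-\gamma_t|\,\big(e_t+\one_{|y-\gamma_t|\ge\varepsilon/2}\big).
\end{equation}

Consider a perturbation. At most $D_T$ ages differ between the two systems, hence
\[
n|\mathsf r_t(\mu'_t,\gamma'_t)-\mathsf r_t(\mu_t,\gamma'_t)|\le CD_T(|\Delta_t|+b_t/n).
\]
Together with \eqref{eq:b} and \eqref{eq:rlip} for $y=\gamma'_t$, this gives
\[
n|\cR'-\cR|\le CD_T\int|\Delta_t|dt+\frac{CD_T^2}n+C\int b_t\big(e_t+\one_{b_t\ge n\varepsilon/2}\big)dt .
\]
Let $\iota_B:=\int|h|\one_{|h|>B}\,dt$. Splitting $|h|$ at the level $B$ shows that, for every bounded $g\ge0$,
\[
\int b_tg_t\,dt\le D_T\big(B\|g\|_1+\iota_B\|g\|_\infty\big).
\]
Moreover, the set $\{t:b_t\ge n\varepsilon/2\}$ has measure at most $CD_T/(n\varepsilon)$. Consequently
\[
n|\cR'-\cR|\le CD_T^2Y,\qquad Y:=\iota_B+B\int e_tdt+\int|\Delta_t|dt+\frac B{n\varepsilon}.
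\]
The variable $Y$ is bounded in $L^8$ uniformly in $n$, and tends in probability to $\iota_B+B\overline m_\varepsilon$. Proposition \ref{prop:conc}, with $F=\sqrt n\,\cR$, $I=\emptyset$, $w=0$ and $p=2$, gives
\[
\limsup_n\sqrt{n\operatorname{Var}(\cR)}\le C(\iota_B+B\overline m_\varepsilon).
\]
Letting $\varepsilon\to0$ and then $B\to\infty$ proves the first claim.

Taking $y=\og(t)$ in \eqref{eq:rlip} gives $|\cR|\le C\int|\Delta_t|e_tdt$. If $h\in L^2$, the Cauchy--Schwarz inequality and Proposition \ref{prop:lln} yield $\limsup_n\sqrt n\,\E|\cR|\le C\overline m_\varepsilon^{1/2}$, whence the second claim.
\end{proof}

\subsection{Normal approximation of the linear part}\label{sec:stein}

We write $d_W(X,X'):=\sup|\E g(X)-\E g(X')|$, the supremum being over $1$-Lipschitz functions $g$.

\begin{prop}\label{prop:stein}
Let $v$ and $G$ be bounded Borel functions, $X:=\ip{\eta^n_0}{v}+W^n(G)$, and
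\[
\sigma^2:=\operatorname{Var}_{u_0}(v)+\int\ip{u_t}{\psi_tG_t^2}dt .
\]
Then $X$ converges in law to $\mathcal N(0,\sigma^2)$. If $\sigma>0$, then $d_W(X,\mathcal N(0,\sigma^2))\le C(1+\sigma^{-2})\sqrt{\omega_n}$, where $C$ depends on $v$ and $G$ only through their uniform norms.
\end{prop}

\begin{proof}
We may assume $\ip{u_0}{v}=0$. Let $f$ be a function whose derivative, denoted by $\dot f$, is bounded by $1$ and $1$-Lipschitz. We claim that
\begin{equation}\label{eq:stein}
|\E[Xf(X)-\sigma^2\dot f(X)]|\le C\sqrt{\omega_n}.
\end{equation}
This is enough. If $\sigma=0$, take $f(x)=x$. If $\sigma>0$ and $g$ is $1$-Lipschitz, Stein's equation $\sigma^2\dot f(x)-xf(x)=g(x)-\E g(\mathcal N(0,\sigma^2))$ has a solution with $\|\dot f\|_\infty\le1/\sigma$ and $\operatorname{Lip}(\dot f)\le2/\sigma^2$, by \cite[Lemma 2.4]{CGS} and scaling.

\paragraph{Step one.} For a perturbation at $(i,z)$, we have $\sqrt n(X'-X)=J+\mathcal M$. Here $J:=G_z(S^i_{z-})$ if $z>0$, $J:=v(S'^i_0)-v(S^i_0)$ if $z=0$, and
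\[
\mathcal M:=\sum_j\int_z^T\!\!\int_0^\infty\xi^j(t,x)\,\big(\Pi^j(dt,dx)-dt\,dx\big),
\]
with $\xi^j(t,x):=G_t(S'^j_{t-})\one_{x\le\lambda'^j_t}-G_t(S^j_{t-})\one_{x\le\lambda^j_t}$. Treating the particles inside and outside $\mathcal J_{t-}$ separately, \eqref{eq:b} gives
\[
\Xi:=\sum_j\int_z^T\!\!\int_0^\infty|\xi^j|\,dx\,dt\le C\int(b_t+D_Ta_t)dt\le CD_T(1+A_T).
\]
Hence $\E_H[\mathcal M^2]\le C\E_H\Xi\le Ce^{CA_z}$, and so
\begin{equation}\label{eq:second}
n\,\E_H[(X'-X)^2]\le Ce^{CA_z}.
\end{equation}
As this holds for every perturbation, $|\nabla_{j,t}\dot f(X)|\le Cn^{-1/2}e^{CA_T}$. Now apply \eqref{eq:rep} to $\dot f(X)$. By the It\^o isometry,
\[
|\E_H[\mathcal M\dot f(X)]|\le Cn^{-1/2}\,\E_H[\Xi\,e^{CA_T}]\le Cn^{-1/2}e^{CA_z}.
\]
Taylor's formula and \eqref{eq:second} then give
\begin{equation}\label{eq:taylor}
\big|\sqrt n\,\E_H[f(X')-f(X)]-J\,\E_H\dot f(X)\big|\le Cn^{-1/2}e^{CA_z}.
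\end{equation}

\paragraph{Step two.} By \eqref{eq:rep} for $f(X)$, the isometry and \eqref{eq:taylor},
\begin{align*}
\E[W^n(G)f(X)]&=n^{-1/2}\sum_i\E\int G_z(S^i_{z-})\,\lambda^i_z\,\nabla_{i,z}f(X)\,dz\\
&=\E\Big[\dot f(X)\int\ip{\mu_z}{G_z^2\Psi(\cdot,\gamma_z)}dz\Big]+O(n^{-1/2}).
\end{align*}
Next, replace $U^i$ by an independent copy. Then $v(S^i_0)$ is centred and independent of $X'$, while $v(S'^i_0)$ is centred and independent of $(S^i_0,X)$. So \eqref{eq:taylor} with $z=0$ gives
\[
\E[v(S^i_0)f(X)]=\E[v(S^i_0)(f(X)-f(X'))]=n^{-1/2}\E[v(S^i_0)^2\dot f(X)]+O(1/n).
\]
Summing over $i$, we get $\E[Xf(X)]=\E[\Sigma\,\dot f(X)]+O(n^{-1/2})$, where
\[
\Sigma:=\ip{\mu_0}{v^2}+\int\ip{\mu_z}{G_z^2\Psi(\cdot,\gamma_z)}dz .
\]
Proposition \ref{prop:lln} gives $\E|\Sigma-\sigma^2|\le C\sqrt{\omega_n}$, and \eqref{eq:stein} follows.
\end{proof}

\subsection{The central limit theorem}

\begin{thm}\label{thm:clt}
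Assume $(\mathcal A^h)$, $(\mathcal A^\Psi_{\rm Lip})$ and \Aone, and let $u_0$ be any probability measure on $\R_+$. For every $T>0$, the sequence $(\eta^n-\E\eta^n,\alpha^n-\E\alpha^n)$ converges in law in $\mathbb B$ to a tight centred Gaussian process $(\eta,\alpha)$.

For any finite family of observables, the variables $\sqrt n(O-\E O)$ converge jointly to a centred Gaussian vector. The limit covariance of $O$ and $\widetilde O$, which determines the law of $(\eta,\alpha)$, is
\begin{equation}\label{eq:cov}
\operatorname{Cov}_{u_0}(v_0,\widetilde v_0)+\int_0^T\ip{u_z}{\psi_zG_z\widetilde G_z}dz,
\end{equation}
where $(v,G)$ and $(\widetilde v,\widetilde G)$ are the corresponding solutions of \eqref{eq:adjoint}.
\end{thm}

\begin{proof}
By Propositions \ref{prop:decomp} and \ref{prop:rem},
\[
\sqrt n(O-\E O)-\ip{\eta^n_0}{v_0}-W^n(G)=\sqrt n(\cR-\E\cR)\longrightarrow0\quad\text{in }L^2 .
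\]
Proposition \ref{prop:stein}, applied to linear combinations, gives the second statement. In particular, the finite-dimensional laws of $(\eta^n-\E\eta^n,\alpha^n-\E\alpha^n)$ converge. Together with Theorem \ref{thm:tight}, this gives convergence in $\mathbb B$ to a tight limit \cite[Theorem 1.5.4]{VW}.
\end{proof}

\begin{rem}\label{rem:kink}
Assumption \Aone{} cannot be dropped. Take $h=\one_{[2,3]}$ and $\Psi(s,y)=1+(y-1)_+$. On $[0,2]$ the $N^i$ are independent unit Poisson processes, and $\gamma^n_{3+r}=A([r,r+1])$ for $r\in[0,1]$. Hence
\[
Y_n:=\sqrt n\int_3^4(\gamma^n_t-1)_+dt\ \Longrightarrow\ Y:=\int_0^1(B_{r+1}-B_r)_+dr,
\]
where $B$ is a Brownian motion, and $(Y_n)$ is bounded in $L^2$. Given $\mathcal F_3$, the variable $n\mu^n_4([1,\infty))$ is binomial with parameters $n$ and $\exp(-1-n^{-1/2}Y_n)$. So $(\eta^n_4-\E\eta^n_4)([1,\infty))$ converges in law to $Z-e^{-1}(Y-\E Y)$, with $Z$ Gaussian and independent of $Y$. As $Y$ is non-negative and not constant, Cram\'er's decomposition theorem shows that this limit is not Gaussian.
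\end{rem}

\section{Application to the centring at the mean-field limit}\label{sec:bias}

\subsection{Bias and rate of convergence}

\begin{thm}\label{thm:rate}
Assume \Atwo. Uniformly over all observables,
\begin{enumerate}[(i)]
\item $|\E O-\overline O|\le C\omega_n$. In particular, for all $t\le T$, the total variation distance between the law of $S^1_t$ and $u_t$ is at most $C\omega_n$;
\item if the limit variance $\sigma^2$ given by \eqref{eq:cov} is positive, then
\[
d_W\big(\sqrt n(O-\overline O),\,\mathcal N(0,\sigma^2)\big)\le C(1+\sigma^{-2})\sqrt n\,\omega_n .
\]
\end{enumerate}
\end{thm}

\begin{proof}
As $\Psi$ and $\partial_y\Psi$ are both Lipschitz in $y$, we have $|\Psi(\cdot,\gamma_t)-\psi_t-\dot\psi_t\Delta_t|\le C\rho(\Delta_t)$. The variable $\zeta_t:=\ip{\mu_t-u_t}{G_t\dot\psi_t}$ is bounded, so $|\zeta_t\Delta_t|\le C(\zeta_t^2+\rho(\Delta_t))$. Hence, by Proposition \ref{prop:lln},
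\[
\E|\cR|\le C\,\E\int\big(\rho(\Delta_t)+\zeta_t^2\big)dt\le C\omega_n .
\]
Taking expectations in \eqref{eq:decomp} gives $(i)$. Point $(ii)$ follows from \eqref{eq:decomp} and Proposition \ref{prop:stein}, because $\sqrt{\omega_n}\le\sqrt n\,\omega_n$.
\end{proof}

\begin{rem}
If $h\in L^2(0,T)$, then $\omega_n\le C/n$ and the rate in $(ii)$ is $n^{-1/2}$. This is optimal. Indeed, for $O=\mu_t([s,\infty))$ the variable $\sqrt n(O-\overline O)$ lies in a lattice of mesh $n^{-1/2}$, and one may test against the distance to this lattice. For $h(t)=t^{-\beta}$, the order of $\omega_n$ is $1/n$ if $\beta<1/2$, $(\log n)/n$ if $\beta=1/2$, and $n^{1-1/\beta}$ if $1/2<\beta<1$.
\end{rem}

The next result is the converse of $(i)$. Note that $n\omega_n(T_0)\to\infty$ when $h\notin L^2(0,T_0)$, so that its last term is then negligible.

\begin{thm}\label{thm:lower}
Let $\Psi(s,y)=\Phi(y)$, where $\Phi$ is Lipschitz and $\mathcal C^2$, with $\Phi>0$ and $\Phi''>0$; for instance $\Phi(y)=\log(1+e^y)$. For every locally integrable $h$, every $u_0$ and every $T_0\in(0,T)$,
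\[
\sup_{t\le T}\big|\PP(S^1_t\ge t)-u_t([t,\infty))\big|\ge c\,\omega_n(T_0)-C/n .
\]
\end{thm}

\begin{proof}
Let $\mathcal E:=\E\int\rho(\Delta_t)dt$ and $g(t):=\E A_t-\overline A(t)$.

\paragraph{Step one: $\mathcal E\ge c(\omega_n(T_0)-1/n)$.} The bracket in \eqref{eq:ito} is non-negative. On the event $\{|V^t_r|\le1,\ |\Delta_r|\le1\}$, it is at least $c\rho(y_r)$ by Lemma \ref{lem:rho}, and $\lambda_r\ge c$. Since $\E\rho(V^t_r)$ and $\E\rho(\Delta_r)$ are at most $C\omega_n$, this event has probability at least $1/2$ for large $n$ and almost every $r$. So, for $t\in[T_0,T]$,
\[
\E\rho(V^t_t)\ge cn\int_0^t\rho(h(r)/n)dr\ge c(\omega_n(T_0)-1/n).
\]
On the other hand, $V^t_t=\Delta_t-h*\Lambda(t)$ and $|\Lambda|\le L|\Delta|$. Lemma \ref{lem:rho} thus gives $\int\E\rho(V^t_t)dt\le C\mathcal E$.

\paragraph{Step two: $\mathcal E\le C\sup_{t\le T}|g(t)|$.} We first check that $\og$ has bounded variation. Extend $\ol=\Phi(h*\ol)$ by $0$ to negative times and let $d_\varepsilon(t):=|\ol(t)-\ol(t-\varepsilon)|$. Then $d_\varepsilon\le C\one_{[0,\varepsilon]}+L|h|*d_\varepsilon$, so that $\|d_\varepsilon\|_1\le C\varepsilon$ by Lemma \ref{lem:volterra}. It follows that $\int_\varepsilon^T|\og(t)-\og(t-\varepsilon)|dt\le C\varepsilon$. Hence the continuous functions $\og$ and $\Phi'\circ\og$ have bounded variation on $[0,T]$.

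By Lemma \ref{lem:rho},
\[
g(T)=\E\int\big(\Phi(\gamma_t)-\Phi(\og(t))\big)dt\ge\int\Phi'(\og(t))\,\E[\Delta_t]\,dt+c\,\mathcal E .
\]
Since $\int_0^t\E[\Delta_r]dr=h*g(t)$, an integration by parts bounds the absolute value of the last integral by $C\sup_{t\le T}|g(t)|$.

\paragraph{Step three: from counts to ages.} Let $F_t:=\mu_t([t,\infty))$ be the proportion of particles with no spike in $(0,t]$, and $\Theta_t:=\int_0^t\Phi(\gamma_r)dr=A_t-M((0,t])$. The process $F_te^{\Theta_t}$ is a local martingale bounded by $e^{C(1+A_T)}$, so it has mean $1$. Put $\widetilde\Theta_t:=\Theta_t-\E A_t$. By Proposition \ref{prop:incr} and Lemma \ref{lem:apriori}-$(iii)$, the $L^4$ norms of $\widetilde\Theta_t$ and of $F_t-\E F_t$ are $O(n^{-1/2})$. Therefore, uniformly in $t\le T$,
\[
e^{-\E A_t}=\E[F_te^{\widetilde\Theta_t}]=\E F_t+\operatorname{Cov}(F_t,\Theta_t)+O\big(\E[\widetilde\Theta_t^2e^{|\widetilde\Theta_t|}]\big)=\PP(S^1_t\ge t)+O(1/n).
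\]
As $u_t([t,\infty))=e^{-\overline A(t)}$, we get $|\PP(S^1_t\ge t)-u_t([t,\infty))|\ge c|g(t)|-C/n$. The first two steps conclude the proof.
\end{proof}

\subsection{The sharp condition on the interaction function}

\begin{cor}\label{cor:centring}
The sequence $(\eta^n,\alpha^n)$ converges in law in $\mathbb B$ to $(\eta,\alpha)$, for every $T$, in each of the following cases:
\begin{enumerate}[(a)]
\item \Aone{} holds and $h\in L^2_{\rm loc}$;
\item \Atwo{} holds and $h$ satisfies \eqref{eq:threshold}.
\end{enumerate}
Conversely, let $\Psi$ be as in Theorem \ref{thm:lower}. If $\eta^n$ converges in law to $\eta$ for every $T$, then $h$ satisfies \eqref{eq:threshold}.
\end{cor}

\begin{proof}
We first show that \eqref{eq:threshold} for a given $T$ is equivalent to $\sqrt n\,\omega_n(T)\to0$. With $\mathsf m(x):=|\{t\le T:|h(t)|>x\}|$, we have
\[
\omega_n-\frac1n=\frac2n\int_0^nx\,\mathsf m(x)dx+\int_n^\infty\mathsf m(x)dx\ \ge\ n\,\mathsf m(n).
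\]
If $\mathsf m(x)=o(x^{-3/2})$, both terms in the middle are $o(n^{-1/2})$. The inequality and the monotonicity of $\mathsf m$ give the other implication. Case $(b)$ now follows from Theorems \ref{thm:clt} and \ref{thm:rate}.

In case $(a)$, Proposition \ref{prop:rem} and \eqref{eq:decomp} show that $\sqrt n(\E O-\overline O)\to0$. This is uniform over observables. Indeed, the bound obtained there depends on $O$ only through $\|G\|_\infty$ and $\E\int\ip{\mu_t-u_t}{G_t\dot\psi_t}^2dt\le C\omega_n$. Thus $(\E\eta^n,\E\alpha^n)\to0$ in $\mathbb B$.

For the converse, both $\eta^n$ and $\eta^n-\E\eta^n$ converge in law to $\eta$. Their deterministic difference $\E\eta^n$ is therefore asymptotically tight and tends to $0$ pointwise, hence uniformly. Theorem \ref{thm:lower} then gives $\sqrt n\,\omega_n(T_0)\to0$ for every $T_0$.
\end{proof}

Finally, we consider the fluctuations of the input, $\Gamma^n_t:=\int_{(0,t]}h(t-z)\,d\alpha^n_z$. They equal $\sqrt n\Delta_t$ outside the spike times.

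\begin{cor}\label{cor:input}
In case $(a)$, $(\eta^n,\alpha^n,\Gamma^n)$ converges in law in $\mathbb B\times L^2(0,T)$ to $(\eta,\alpha,\Gamma)$, where $\Gamma$ is determined by $\int_0^t\Gamma_zdz=h*\alpha(t)$. If $h$ is locally H\"older continuous, $L^2(0,T)$ can be replaced by $\ell^\infty([0,T])$.
\end{cor}

The proof is in Appendix \ref{app:input}.

\begin{rem}\label{rem:recover}
Suppose that $u_0$ is supported in $[0,s_0]$. For $t\le T$ and absolutely continuous $\varphi$,
\[
\ip{\eta^n_t}{\varphi}=\int_0^{s_0+T}\varphi'(s)\,\eta^n_t([s,\infty))\,ds .
\]
Hence the uniform norm controls the weighted Sobolev norms of order $-1$ used in \cite{Che2}, and a fortiori those of order $-2$. The hypotheses of \cite[Theorem 5.12]{Che2} imply ours, so Corollary \ref{cor:input} contains the convergence of $(\eta^n,\Gamma^n)$ stated there. By uniqueness of weak limits, $(\eta,\Gamma)$ is then the solution of the limit system of \cite{Che2}.
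\end{rem}

\appendix

\section{Proofs}

\subsection{Proofs of Proposition \ref{prop:limit} and Lemma \ref{lem:duhamel}}\label{app:limit}

For a bounded Borel function $\gamma$ on $[0,T]$, build from $(U^1,\Pi^1)$ the process with intensity $\Psi(S^\gamma_{t-},\gamma(t))$, and let $l^\gamma(t)$ be its mean intensity. We have $l^\gamma\le L(1+|\gamma|)$. Hence the set $\{\gamma:|\gamma(t)|\le\int_0^tk\ \text{for all }t\}$ is stable under $\gamma\mapsto h*l^\gamma$, and by Lemma \ref{lem:volterra} it contains every bounded fixed point.

As long as their ages agree, the processes associated with $\gamma$ and $\gamma'$ separate at rate at most $L|\gamma-\gamma'|$. On the above set, therefore,
\[
|l^\gamma(t)-l^{\gamma'}(t)|\le L|\gamma(t)-\gamma'(t)|+C\int_0^t|\gamma(r)-\gamma'(r)|dr .
\]
So the map is a contraction for the norm $\sup_te^{-\kappa't}|\gamma(t)|$ when $\kappa'$ is large. Its fixed point is continuous, being the convolution of an integrable function with a bounded one. This proves Proposition \ref{prop:limit}.

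Now let $v_z:=P_{z,t}\varphi$ and fix $x\le t$. Conditioning on the first spike after $z$, we have for $x\vee0\le z\le t$
\[
v_z(z-x)=e^{-\int_z^t\psi_r(r-x)dr}\varphi(t-x)+\int_z^t\psi_r(r-x)\,e^{-\int_z^r\psi_{r'}(r'-x)dr'}\,v_r(0)\,dr .
\]
Thus $z\mapsto v_z(z-x)$ is absolutely continuous, with derivative $-(\psi_zRv_z)(z-x)$. It follows that $z\mapsto v_z(S_z)$ has derivative $-(\psi_zRv_z)(S_z)$ between spikes, and jumps by $Rv_z(S_{z-})$ at a spike. This is \eqref{eq:duhamel}.\qed

\subsection{Proof of Lemma \ref{lem:apriori}}\label{app:apriori}

\emph{(i)} Under $\E_H$, let $X:=n\int_{(z,T]}e^{-\kappa t}A(dt)$. By the choice of $\kappa$, its compensator is at most
\[
n\int_z^Te^{-\kappa t}a_tdt\le nLT+\frac{nA_z}4+\frac X4 .
\]
Lemma \ref{lem:exp} gives $\E_H[e^{X/8}]\le\exp(2nLT+nA_z/2)$. This argument is first applied to the system stopped at its $j$th spike. The bound does not depend on $j$, which rules out explosion. Since $X\ge ne^{-\kappa T}(A_T-A_z)$, Jensen's inequality gives the first bound for $n\ge8pe^{\kappa T}$. The second is the case $z=0$. For the third, $\exp(N^i_t-(e-1)\int_0^t\lambda^i_rdr)$ is a supermartingale, so the Cauchy--Schwarz inequality gives $\E[e^{N^i_T/2}]^2\le\E[e^{C(1+A_T)}]$.

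\emph{(ii)} The integrable function $f(t):=\E a_t$ satisfies $f\le L+L|h|*f$. Apply Lemma \ref{lem:volterra}.

\emph{(iii)} The quadratic variation is at most $\|w\|_\infty^2A_T/n$. Apply the BDG inequality.

\emph{(iv)} By \eqref{eq:K},
\begin{align*}
\int(w+Kw)\,a\,dt&=L\|w+Kw\|_1+\int Kw\,dA\\
&\le C\|w\|_1+\int Kw\,a\,dt+\int Kw\,dM .
\end{align*}
So $\int w\,a\,dt\le C\|w\|_1+\int Kw\,dM$. Also $\int w\,dA\le\int w\,a\,dt+\int w\,dM$. We conclude by $(iii)$.\qed

\subsection{Proof of Corollary \ref{cor:input}}\label{app:input}

For $g\in L^2(0,T)$, let
\[
\Gamma^n_t[g]:=\int_{(0,t]}g(t-z)\,d\alpha^n_z=\sqrt n\int_{(0,t]}g(t-z)M(dz)+\sqrt n\,g*\Lambda(t).
\]
Lemma \ref{lem:apriori}-$(ii)$ and Proposition \ref{prop:lln} give $\E\int\Gamma^n_t[g]^2dt\le C\int g^2dt$. If $g$ is $\mathcal C^1$, then $\Gamma^n[g]=g(0)\alpha^n+g'*\alpha^n$ is tight in $L^2(0,T)$. Approximating $h$ by such functions shows that $\Gamma^n$ is tight in $L^2(0,T)$. The identity $\int_0^t\Gamma^n_zdz=h*\alpha^n(t)$ identifies every joint limit point.

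Suppose that $h$ is H\"older continuous on $[0,T]$ with exponent $\delta$. So is $g:=h-h(0)$, extended by $0$ to negative times, and $\Gamma^n=h(0)\alpha^n+\Gamma^n[g]$. By Lemma \ref{lem:apriori}-$(iii)$, the first term of $\Gamma^n[g]$ has increments at most $C|t-t'|^\delta$ in every $L^p$. The second has $\delta$-H\"older norm at most $C\sqrt n\int|\Lambda_t|dt$, which is bounded in expectation. Both are therefore tight in $\mathcal C([0,T])$, by Kolmogorov's criterion and the Arzel\`a--Ascoli theorem.\qed

\section{Lemmas}

\begin{lem}\label{lem:volterra}
Let $g\ge0$ be in $L^1(0,T)$. Then $\widehat g:=\sum_{j\ge1}g^{*j}$ is in $L^1(0,T)$. If $f,Z\in L^1(0,T)$ are non-negative and $f\le Z+g*f$, then $f\le Z+\widehat g*Z$ almost everywhere.
\end{lem}

\begin{proof}
Multiplication by $e^{-\kappa't}$ preserves convolutions, so we may assume $\|g\|_1<1$. The series then converges, and the inequality follows by iteration.
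\end{proof}

\begin{lem}\label{lem:exp}
Let $N$ be a counting process with intensity $l$ and $N_T<\infty$, let $\xi$ be predictable with values in $[0,1]$, and let $X:=\int\xi\,dN$. If $\int\xi_tl_tdt\le x_0+X/2$ a.s. for a constant $x_0\ge0$, then $\E[e^{X/8}]\le e^{2x_0}$.
\end{lem}

\begin{proof}
The variable $\exp(X-\int(e^{\xi_t}-1)l_tdt)$ is the terminal value of a non-negative local martingale started at $1$. Since $e^\xi-1\le7\xi/4$ on $[0,1]$, its exponent is at least $X/8-7x_0/4$.
\end{proof}

\begin{lem}\label{lem:rho}
The function $\rho$ has the following properties.
\begin{enumerate}[(i)]
\item $(x^2\wedge|x|)/3\le\rho(x)\le x^2\wedge|x|$ and $\rho(x+y)\le2\rho(x)+2\rho(y)$.
\item For $g,f\in L^1(0,T)$, $\rho(g*f)\le(1\vee\|g\|_1)\,|g|*\rho(f)$.
\item If $\Phi$ is $\mathcal C^2$ with $\Phi''>0$, and $x$ ranges over a compact set, then $\Phi(x+y)-\Phi(x)-\Phi'(x)y\ge c\rho(y)$ for all $y\in\R$. This applies to $\Phi=\rho$.
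\end{enumerate}
\end{lem}

\begin{proof}
The function $\rho$ is even and convex, and $\rho(x)=x^2/(1+\sqrt{1+x^2})$. This gives the two-sided bound, and $\rho(rx)\le r^2\rho(x)$ for $r\ge1$. Convexity yields the rest of $(i)$. Point $(ii)$ is Jensen's inequality for the sub-probability density $|g|/(1\vee\|g\|_1)$. In $(iii)$, the left-hand side is at least $cy^2$ for $|y|\le1$. It is convex in $y$ and vanishes at $0$, so it is at least $c|y|$ for $|y|\ge1$.
\end{proof}

\end{document}
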